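\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}
\newtheorem{slemma}{Lemma}
\renewcommand{\theslemma}{S.\arabic{slemma}}
\newcommand{\mo}{\mu^{\circ}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\risk}{\mathcal{E}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{\bf Dimension-Free Rates for Wasserstein Barycenters:\\
A Sharp Threshold and a Minimax Barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Wasserstein barycenter is the standard notion of mean when each subject in a study contributes a probability distribution on $\R^d$. If the transport potentials from the barycenter are $\alpha$-strongly convex and $\beta$-smooth with $\beta-\alpha<1$, the empirical barycenter is known to converge at the parametric rate with a constant free of $d$. We investigate whether this restriction can be removed. We show that the dimension-free rate holds for $\beta<3\alpha-1+2\{\alpha^2+(1-\alpha)^2\}^{1/2}$, and that above this curve the empirical barycenter is not even uniformly consistent. We then consider the usual model of unbiased random deformations. For every $\beta>1$ and all sufficiently small $\alpha$, the minimax risk from $n$ distributions is of constant order when $n\le cd$ and of order $1/n$ when $n\ge Cd$. Hence no estimator has a dimension-free rate for general bi-Lipschitz deformations.
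\end{abstract}

\section{Introduction}
\subsection{Literature Review}
In imaging, cytometry and the study of point processes, the measurements on a subject are often best summarized by a probability distribution. The Wasserstein barycenter of \citet{AC} averages such distributions while respecting their geometry. It recovers the template in models where each subject is a random deformation of a common distribution \citep{BLL,ZP}. Consistency of the empirical barycenter was proved by \citet{LL}, and its rate of convergence has been studied since.

Parametric rates are available on the real line \citep{BGKL} and for Gaussian measures \citep{KSS,CMRS}. In the Gaussian case, gradient methods have dimension-free guarantees for any fixed condition number \citep{ACGS}. For general measures on $\R^d$, \citet{ALP} obtained rates whose exponent deteriorates with $d$. \citet{CDM} obtained the rate $n^{-1/30}$ in $W_2$, with a constant depending on $d$, under conditions on the observed measures alone. More recent work treats smoothed estimators \citep{LZC} and spaces with an upper curvature bound \citep{BBS}.

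The work closest to ours is \citet{LPRS}. Suppose that each measure is the image of the barycenter under the gradient of an $\alpha$-strongly convex and $\beta$-smooth function. They proved that if $\beta-\alpha<1$, the mean squared error of the empirical barycenter is at most a multiple of $\sigma^2/n$, where $\sigma^2$ is the variance and the multiple depends only on $1-\beta+\alpha$. To our knowledge, this is the widest range of $(\alpha,\beta)$ in which a dimension-free rate is known for general measures. The restrictiveness of the hypothesis is discussed by \citet{CDM}.

\subsection{Challenges of Dimension-Free Estimation}
Two questions are left open. For which $(\alpha,\beta)$ does the theorem of \citet{LPRS} hold? And can some estimator attain a dimension-free rate for all $(\alpha,\beta)$, at least in the deformation model, as the Gaussian case suggests?

The condition $\beta-\alpha<1$ comes from comparing two worst cases. Leaving the barycenter costs at least $\alpha$ times the squared distance, while the averaged potential can return at most $\beta-1$ times that amount. To go further, one must show that these worst cases cannot occur together, and do so without covering numbers, which depend on $d$.

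A negative answer meets a different obstacle. Averages in a Hilbert space converge at a dimension-free rate. A hard instance must therefore conceal the barycenter in the unknown correspondence between the points of different subjects, although each transport map is bi-Lipschitz and each distribution is observed exactly.

\subsection{Our Contributions}
The proof of Theorem \ref{thm:oracle2} uses a decomposition like the one in the conditioning argument that \citet{YYZ} developed for regression with repeated measurements. They separate the randomness of the subjects from that of the locations. The subject effects then enter through an average in $L^2$, which costs $1/n$ whatever the complexity of the model, and only a remainder has to be localized. In our problem the locations are latent, and the estimator itself matches them across subjects. The proof of Theorem \ref{thm:oracle} applies convex interpolation inequalities to a subject and a location drawn independently from that matching. The main results are as follows.

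\begin{enumerate}[(1)]
\item We prove a deterministic oracle inequality that gives the rate $\sigma^2/n$, free of $d$, for all $\beta<\beta^*(\alpha)$, where
\begin{equation}\label{eq:star}
\beta^*(\alpha)=3\alpha-1+2\sqrt{\alpha^2+(1-\alpha)^2}.
\end{equation}
This exceeds $1+\alpha$ for every $\alpha\in(0,1]$.
\item We show that the curve is sharp. Above it, the empirical barycenter fails to be uniformly consistent, already in a fixed dimension.
\item For unbiased deformations, we prove that order $d$ subjects suffice for the parametric rate, whatever $(\alpha,\beta)$ is. For every $\beta>1$ and small $\alpha$, we prove that every estimator needs order $d$ subjects.
\end{enumerate}

\begin{table}[htbp]
\centering\small
\caption{Worst-case mean squared $W_2$ error for fully observed distributions. Constants depend only on $(\alpha,\beta)$. The last two rows assume supports in the unit ball.}
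\begin{tabular}{lllll}
\toprule
Model & Range & Estimator & Order & Reference\\
\midrule
Regular maps & $\beta<1+\alpha$ & empirical & $\sigma^2/n$ & \citet{LPRS}\\
 & $\beta<\beta^*(\alpha)$ & empirical & $\sigma^2/n$ & Theorem \ref{thm:up}\\
 & $\beta>\beta^*(\alpha)$, $\alpha<1$ & empirical & $\sigma^2$ & Theorem \ref{thm:sharp}\\
\midrule
Unbiased & $n\ge Cd$ & minimax & $1/n$ & Theorems \ref{thm:defup}, \ref{thm:deflow}\\
deformations & $n\le cd$, $\alpha\le\alpha_0(\beta)$ & minimax & $1$ & Theorem \ref{thm:deflow}\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Organization}
Section \ref{sec:model} introduces the model and two oracle inequalities. Section \ref{sec:phase} locates the threshold for the empirical barycenter, and Section \ref{sec:dim} treats arbitrary estimators in the deformation model. Section \ref{sec:con} discusses what remains open. The Supplement contains the lemmas and all proofs.

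\section{Model Estimation and Oracle Inequalities}\label{sec:model}
\subsection{Model and Estimation}
Let $\mathcal P_2$ be the set of probability measures on $\R^d$ with a finite second moment, equipped with the quadratic Wasserstein distance $W_2$. Write $T_\#\mu$ for the image of $\mu$ under $T$. Let $\nu$ be a random element of $\mathcal P_2$ with law $P$ and $\E\int|y|^2d\nu<\infty$. A barycenter of $P$ is a minimizer of $\mu\mapsto\E W_2^2(\mu,\nu)$. We fix a barycenter $\mo$ and put $\sigma^2=\E W_2^2(\mo,\nu)$.

\begin{definition}[Regular potentials]
The class $\F(\alpha,\beta)$ consists of the functions $\phi:\R^d\to\R$ for which $\phi-\alpha|\cdot|^2/2$ and $\beta|\cdot|^2/2-\phi$ are convex. Unless stated otherwise, $0<\alpha\le1\le\beta$.
\end{definition}

\begin{assumption}[Regular maps]\label{ass:reg}
We have $\nu=(\nabla\phi)_\#\mo$ for a random function $\phi\in\F(\alpha,\beta)$.
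\end{assumption}

This is the hypothesis of \citet{LPRS} without the restriction on $\beta-\alpha$. Let $(\nu_i,\phi_i)$, $1\le i\le n$, be independent copies of $(\nu,\phi)$, and put $U_i=\nabla\phi_i-\id$. If $m$ points are sampled from each $\nu_i$, the data follow the repeated measurements model
\begin{equation}\label{eq:model}
Y_{ij}=X_{ij}+U_i(X_{ij}),\qquad 1\le i\le n,\ 1\le j\le m,
\end{equation}
where the unobserved $X_{ij}$ are i.i.d.\ from $\mo$ and independent of the $U_i$. Let $\hat\nu_i$ be the empirical measure of $Y_{i1},\dots,Y_{im}$. The case $m=\infty$, which is our main interest, means $\hat\nu_i=\nu_i$. The empirical barycenter is any measurable choice of
\begin{equation}\label{eq:est}
\hat\mu_{nm}\in\arg\min_{\mu\in\mathcal P_2}\frac1n\sum_{i=1}^nW_2^2(\mu,\hat\nu_i).
\end{equation}
The risk of an estimator $\tilde\mu$ is $\risk(\tilde\mu)=\E W_2^2(\tilde\mu,\mo)$. Sampling within subjects will enter only through $\Delta_m=\E W_2^2(m^{-1}\sum_j\delta_{X_{1j}},\mo)$, with $\Delta_\infty=0$.

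\subsection{Oracle Inequalities}
Put $t=\max(\beta-\alpha-1,0)$ and
\begin{equation}\label{eq:kappa}
\kappa=\alpha^2-(1-\alpha)t-t^2/4 .
\end{equation}
Solving the quadratic in $t$ shows that $\kappa>0$ if and only if $\beta<\beta^*(\alpha)$. Our first result is deterministic and compares a barycenter with an arbitrary reference measure.

\begin{theorem}\label{thm:oracle}
Let $\beta<\beta^*(\alpha)$, $\phi_1,\dots,\phi_n\in\F(\alpha,\beta)$ and $\mu,\mu_1,\dots,\mu_n\in\mathcal P_2$. Define
\[
F_n=\frac1n\sum_{i}W_2^2(\cdot,(\nabla\phi_i)_\#\mu_i),\qquad
\bar U=\frac1n\sum_{i}\nabla\phi_i-\id,\qquad
\delta^2=\frac1n\sum_{i}W_2^2(\mu_i,\mu).
\]
If $F_n(\hat\mu)\le\min F_n+\eta^2$ with $\eta\ge0$, then
\[
W_2(\hat\mu,\mu)\le\kappa^{-1}\big(33\|\bar U\|_{L^2(\mu)}+108\,\delta+4\eta\big).
\]
\end{theorem}

The three terms measure the variation between subjects, the sampling error within subjects and the optimization error. The theorem also certifies the output of fixed-point algorithms \citep{ABCM,ZP}, which seek a measure whose optimal maps average to the identity. If the potentials of such a measure lie in $\F(\alpha,\beta)$ with $\beta<\beta^*(\alpha)$, then it is the unique barycenter.

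For general $(\alpha,\beta)$ we use the centering condition of deformation models.

\begin{assumption}[Unbiased deformations]\label{ass:def}
We have $\E\nabla\phi(x)=x$ for every $x\in\R^d$, and $\nu$ is almost surely supported in the closed unit ball.
\end{assumption}

Assumption \ref{ass:reg} alone gives this identity only for $\mo$-almost every $x$. Under both assumptions, $\mo$ is the unique barycenter and satisfies the variance inequality of \citet{CMRS}; see Lemma \ref{lem:gap}.

\begin{theorem}\label{thm:oracle2}
Under Assumptions \ref{ass:reg} and \ref{ass:def}, for all $n$, $m$ and $d$,
\[
\risk(\hat\mu_{nm})\le\frac{64\sigma^2}{\alpha^2n}+\frac{16\beta}{\alpha}\Delta_m
+\frac{43\beta}{\alpha}\exp\Big\{d\log\frac{129\beta}{\alpha}-\frac{\alpha^2n}{2048\beta^2}\Big\}.
\]
\end{theorem}

The minimization in \eqref{eq:est} is over an infinite-dimensional set. After conditioning on a location, however, the process to be localized is indexed by a ball of $\R^d$. This is why $d$ appears only in the last term.

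\section{Regular Maps and Phase Transition}\label{sec:phase}
Applying Theorem \ref{thm:oracle} to model \eqref{eq:model} gives the following upper bound.

\begin{theorem}\label{thm:up}
Suppose that Assumption \ref{ass:reg} holds with $\beta<\beta^*(\alpha)$. Then $\mo$ is the unique barycenter, and for a universal constant $c_1$,
\[
\risk(\hat\mu_{nm})\le c_1\kappa^{-2}(\sigma^2/n+\Delta_m).
\]
\end{theorem}

The next theorem shows that both conclusions fail on the other side of the curve.

\begin{theorem}\label{thm:sharp}
Let $0<\alpha<1$ and $\beta>\beta^*(\alpha)$. There are a dimension $d$ and a constant $c_2>0$, depending only on $(\alpha,\beta)$, with the following properties.
\begin{enumerate}[(i)]
\item Some law satisfying Assumption \ref{ass:reg} has more than one barycenter.
\item For every sufficiently large $n$, some law satisfying Assumption \ref{ass:reg} has a unique barycenter, and yet $\risk(\hat\mu_{n\infty})\ge c_2\sigma^2>0$ for every choice of empirical barycenter.
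\end{enumerate}
\end{theorem}

The worst-case risk of the empirical barycenter thus jumps from order $\sigma^2/n$ to order $\sigma^2$ as $\beta$ crosses $\beta^*(\alpha)$. At $\alpha=1/2$, the admissible range grows from $\beta<3/2$ to $\beta<1/2+\sqrt2$. As $\alpha\to1$, its endpoint tends to $4$ instead of $2$. For small $\alpha$ we have $\beta^*(\alpha)=1+\alpha+\alpha^2+O(\alpha^3)$, so the constant $1$ is the best possible among conditions on $\beta-\alpha$ alone.

\begin{remark}\label{rem:cube}
If $\alpha<1/2$ and $\beta>(1-\alpha)/(1-2\alpha)$, then one law can have two different barycenters that both satisfy Assumption \ref{ass:reg}, so that $\mo$ is not identifiable. This bound equals $1+\alpha+2\alpha^2+O(\alpha^3)$. For small $\alpha$, no estimator can therefore extend the range of Theorem \ref{thm:up} by more than $O(\alpha^2)$.
\end{remark}

\section{Unbiased Deformations and the Cost of Dimensionality}\label{sec:dim}
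The examples of Section \ref{sec:phase} rest on ties or near ties between candidate barycenters. Assumption \ref{ass:def} excludes them, because it forces the population criterion to grow at least like $\alpha W_2^2(\cdot,\mo)$ in every dimension. One might expect it to restore a dimension-free rate. We show that it restores the rate only once $n$ is of order $d$. Let $\mathcal Q_d(\alpha,\beta)$ be the set of laws satisfying Assumptions \ref{ass:reg} and \ref{ass:def}.

\begin{theorem}\label{thm:defup}
There are constants $c_3,c_4$, depending only on $(\alpha,\beta)$, such that for $n\ge c_3d$ and every $P\in\mathcal Q_d(\alpha,\beta)$,
\[
\risk(\hat\mu_{nm})\le c_4(n^{-1}+\Delta_m).
\]
\end{theorem}

\begin{theorem}\label{thm:deflow}
For every $\beta>1$ there are $\alpha_0,c_5,c_6>0$, depending only on $\beta$, such that for $\alpha\le\alpha_0$, $1\le m\le\infty$ and $n\le c_5d$,
\[
\inf_{\tilde\mu}\sup_{P\in\mathcal Q_d(\alpha,\beta)}\risk(\tilde\mu)\ge c_6 ,
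\]
where $\tilde\mu$ ranges over all estimators based on $\hat\nu_1,\dots,\hat\nu_n$. This remains true if $\mo$ and $\nu$ are required to have densities. Moreover, for all $\alpha,\beta,n,m$ and $d$, the minimax risk over $\mathcal Q_d(\alpha,\beta)$ is at least $1/(16n)$.
\end{theorem}

For $\alpha\le\alpha_0(\beta)$, the number of fully observed subjects needed to reach a small risk $\varepsilon$ is therefore of exact order $d+1/\varepsilon$. Below the curve \eqref{eq:star} it is of order $1/\varepsilon$. The transition in $n$ is abrupt: the minimax risk falls from a constant to order $1/d$ while $n$ changes by a constant factor.

The lower bound combines additive secret sharing with the learning of parities. The barycenter encodes a secret with order $d$ bits, and each $\nu_i$ discloses at most one linear combination of these bits. Labels are represented by exponentially many separated unit vectors, a device that \citet{Fel} used against empirical risk minimization in stochastic convex optimization. Most of the work lies in making the potentials regular and exactly unbiased on all of $\R^d$.

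\section{Conclusion and Discussion}\label{sec:con}
Conditioning on locations isolates an $L^2$ average of the subject effects. Below the curve \eqref{eq:star}, convexity absorbs everything else, and the empirical barycenter has a dimension-free rate. Above the curve this fails. For general bi-Lipschitz deformations, a dependence on the dimension cannot be avoided by any estimator.

Some questions are not settled here. We do not treat the boundary case $\beta=\beta^*(\alpha)$. The constant $\alpha_0(\beta)$ is not optimized, so we do not identify the exact region in which some estimator, possibly other than \eqref{eq:est}, is dimension-free. Finally, $\Delta_m$ depends on the dimension of $\mo$, and we make no claim of optimality in $m$.

\newpage
\setcounter{section}{0}
\setcounter{equation}{0}
\renewcommand{\thesection}{S.\arabic{section}}
\renewcommand{\theequation}{S.\arabic{equation}}
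\begin{center}\Large\bf Supplement\end{center}

Section \ref{sec:lem} states four lemmas, Section \ref{sec:pf} proves the main results, and Section \ref{sec:pflem} proves the lemmas. We write $B_\phi(x',x)=\phi(x')-\phi(x)-\ip{\nabla\phi(x)}{x'-x}$.

\section{Technical Lemmas}\label{sec:lem}
The first three lemmas are known. Lemma \ref{lem:mm} is the multimarginal formulation of \citet{AC}. Lemma \ref{lem:gap} is the argument behind the variance inequality of \citet{CMRS}; see also \citet{MBNW}.

\begin{slemma}\label{lem:mm}
Let $F=\sum_i\lambda_iW_2^2(\cdot,\nu_i)$, with finitely many positive weights summing to one. For a coupling $\pi$ of variables $y_i\sim\nu_i$, put $\bar y=\sum_i\lambda_iy_i$ and
\[
C(\pi)=\sum_i\lambda_i\E|y_i-\bar y|^2=\sum_i\lambda_i\E|y_i|^2-\E|\bar y|^2 .
\]
For every $\mu\in\mathcal P_2$ there are jointly defined $x\sim\mu$ and $y_i\sim\nu_i$ with $F(\mu)=\E|x-\bar y|^2+C(\pi)$. Moreover, $\min F=\min C$. If $\pi$ minimizes $C$, then the law of $\bar y$ minimizes $F$ and every pair $(\bar y,y_i)$ is an optimal coupling.
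\end{slemma}

\begin{slemma}\label{lem:gap}
Let $\phi\in\F(\alpha,\beta)$ with $\alpha\ge0$, let $\mu_0,\mu\in\mathcal P_2$, and let $\nu=(\nabla\phi)_\#\mu_0$. Then
\[
\alpha W_2^2(\mu,\mu_0)\le W_2^2(\mu,\nu)-W_2^2(\mu_0,\nu)+\int(2\phi-|\cdot|^2)\,d(\mu-\mu_0)\le\beta W_2^2(\mu,\mu_0).
\]
The map $\nabla\phi$ gives an optimal coupling of $\mu_0$ and $\nu$, which is the only one if $\alpha>0$. If $\phi$ is random and $\E\nabla\phi=\id$ on $\R^d$, then $\E W_2^2(\mu,\nu)-\E W_2^2(\mu_0,\nu)\ge\alpha W_2^2(\mu,\mu_0)$.
\end{slemma}

\begin{slemma}[{\citealp[Theorem 4]{THG}}]\label{lem:int}
Let $0\le\alpha<\beta$, and let $(x_l,p_l,f_l)$ be finitely many triples in $\R^d\times\R^d\times\R$. There is $\phi\in\F(\alpha,\beta)$ with $\phi(x_l)=f_l$ and $\nabla\phi(x_l)=p_l$ for all $l$ if and only if, for all $l,l'$,
\[
f_{l'}-f_l-\ip{p_l}{x_{l'}-x_l}\ge\frac\alpha2|x_l-x_{l'}|^2+\frac{|p_l-p_{l'}-\alpha(x_l-x_{l'})|^2}{2(\beta-\alpha)} .
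\]
\end{slemma}

Using these inequalities both to prove a bound and to build its extremal example is the performance estimation method of \citet{DT} and \citet{THG}. We also need an interpolant whose form near the nodes is explicit.

\begin{slemma}\label{lem:loc}
Let $0<\eta\le1\le M$, and let $\cL\subset\R^d$ be finite. Suppose that $|v|\le M$, $|p_v|\le M$ and $f_{v'}-f_v-\ip{p_v}{v'-v}\ge\eta$ for all distinct $v,v'\in\cL$. Put $\tau=\eta/(32M^2)$ and $\rho=\eta/(16M)$. Then there is $g\in\F(\tau,\tau+1/\tau)$ such that
\[
g(x)=f_v+\ip{p_v}{x-v}+\tfrac\tau2|x-v|^2\qquad\text{whenever }v\in\cL,\ |x-v|\le\rho .
\]
\end{slemma}

\section{Proofs of Theorems}\label{sec:pf}

\begin{proof}[Proof of Theorem \ref{thm:oracle}]
Increasing $\beta$ if necessary, assume $\beta-\alpha=1+t$. Since $0<\kappa\le1$, we have $t<2$ and $\beta<4$. All expectations in this proof refer to auxiliary randomness.

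Step 1. We rewrite the criterion in terms of the latent locations. Take any coupling $z=(z_1,\dots,z_n)$ with $z_i\sim\mu_i$. Put $y_i=\nabla\phi_i(z_i)$, and let $\bar z,\bar y$ be the averages. Let $I,J$ be uniform on $\{1,\dots,n\}$, with $I,J,z$ independent. Define
\begin{equation}\label{eq:Lam}
v^2=\E|z_I-\bar z|^2,\qquad w^2=\E|\bar y-\bar z|^2,\qquad
\Lambda=2\E B_{\phi_I}(z_J,z_I)-v^2-w^2 .
\end{equation}
Note that $\E|z_I-z_J|^2=2v^2$. Since $\E\ip{y_I}{z_J}=\E\ip{\bar y}{\bar z}$, expanding the squares gives
\begin{equation}\label{eq:Lam2}
\Lambda=\E\big\{2\phi_I(z_J)-2\phi_I(z_I)+2\ip{y_I}{z_I}-|z_I|^2\big\}-\E|\bar y|^2 .
\end{equation}
The first expectation depends only on the marginals. Thus $\Lambda$ differs from the cost $C$ of Lemma \ref{lem:mm} by a constant. If every $z_i$ is optimally coupled to one variable with law $\mu$, then $v\le\delta$, and so $\Lambda\le2\beta v^2\le8\delta^2$.

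From now on, use the coupling that Lemma \ref{lem:mm} associates with $\hat\mu$, pulled back by the bijections $\nabla\phi_i$. Its cost is within $\eta^2$ of the minimum, so $\Lambda\le8\delta^2+\eta^2$. The law of $\bar y$ is within $\eta$ of $\hat\mu$. Put $r^2=v^2+w^2=\E|\bar y-z_I|^2$. The triangle inequality yields
\begin{equation}\label{eq:tri}
W_2(\hat\mu,\mu)\le\eta+r+\delta .
\end{equation}

Step 2. Let $R=\nabla\phi_I(z_I)-\nabla\phi_I(z_J)-\alpha(z_I-z_J)$ and $K=\E|R|^2/(1+t)$. Lemma \ref{lem:int} gives $2\E B_{\phi_I}(z_J,z_I)\ge2\alpha v^2+K$. Hence
\begin{equation}\label{eq:A}
K\le(1-2\alpha)v^2+w^2+8\delta^2+\eta^2 .
\end{equation}
Adding the inequalities of Lemma \ref{lem:int} for the two orders of a pair also gives $K\le\E\ip{R}{z_I-z_J}$.

Step 3. We condition on the location and average over the subject. Set
\[
R_1=\E(R\mid z,J)=(\bar y-\bar z)-(1-\alpha)(z_J-\bar z)-\bar U(z_J),\qquad R_2=R-R_1 .
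\]
Put $u^2=\E|R_2|^2$ and $e^2=\E|\bar U(z_J)|^2$. As $\bar U$ is $3$-Lipschitz, $e\le\|\bar U\|_{L^2(\mu)}+3\delta$. Both $R_2$ and $z_I-\bar z$ have mean zero given $(z,J)$, and $z_J-\bar z$ has mean zero given $z$. Therefore
\begin{equation}\label{eq:B}
K\le\E\ip{R_2}{z_I-\bar z}+\E\ip{R_1}{\bar z-z_J}\le uv+(1-\alpha)v^2+ev .
\end{equation}
The sum of the first two terms of $R_1$ has mean square $w^2+(1-\alpha)^2v^2\le r^2$, so
\begin{equation}\label{eq:C}
(1+t)K=u^2+\E|R_1|^2\ge u^2+w^2+(1-\alpha)^2v^2-2er .
\end{equation}

Step 4. Add $t$ times \eqref{eq:B} to \eqref{eq:A} and compare with \eqref{eq:C}. The terms $w^2$ cancel, leaving
\[
\{\alpha^2-(1-\alpha)t\}v^2+u^2-tuv\le8\delta^2+\eta^2+4er .
\]
Since $u^2-tuv\ge-t^2v^2/4$, the left side is at least $\kappa v^2$. Next, \eqref{eq:B}, \eqref{eq:C} and $1+t\le3$ give
\[
w^2\le3(uv+v^2+ev)-u^2+2er\le6v^2+5er .
\]
It follows that $r^2\le7v^2+5er\le\kappa^{-1}(56\delta^2+7\eta^2+33er)$, and so $r\le\kappa^{-1}(33e+8\delta+3\eta)$. Substituting this and the bound on $e$ into \eqref{eq:tri} proves the theorem.
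\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:oracle2}]
Let $\mu_i$ be the empirical measure of $X_{i1},\dots,X_{im}$, or $\mo$ if $m=\infty$. Define $\bar U$ and $\delta$ as in Theorem \ref{thm:oracle} with $\mu=\mo$. Then $\E\delta^2=\Delta_m$. The $U_i$ are i.i.d.\ and centered in $L^2(\mo)$, so $\E\|\bar U\|^2_{L^2(\mo)}=\sigma^2/n$. Put $W=W_2(\hat\mu_{nm},\mo)$ and $\psi=n^{-1}\sum_i\phi_i-|\cdot|^2/2$.

Step 1. Apply the lower bound of Lemma \ref{lem:gap} at $\hat\mu_{nm}$ and the upper bound at $\mo$, each with $\mu_0=\mu_i$. Using \eqref{eq:est} and $W_2^2(\hat\mu_{nm},\mu_i)\ge W^2/2-W_2^2(\mu_i,\mo)$, we obtain
\[
\frac\alpha4W^2\le\beta\delta^2+\int\psi\,d(\hat\mu_{nm}-\mo).
\]
Both measures are supported in the unit ball, by Lemma \ref{lem:mm} and the identity $x=\E\nabla\phi(x)$. Define
\[
\zeta(x)=\sup_{|x'-x|\le2}\big\{B_\psi(x',x)-\alpha|x'-x|^2/8\big\}.
\]
Along an optimal coupling, the integral is at most $\|\bar U\|_{L^2(\mo)}W+\alpha W^2/8+\int\zeta\,d\mo$. By Young's inequality,
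\begin{equation}\label{eq:W}
W^2\le\frac{64}{\alpha^2}\|\bar U\|_{L^2(\mo)}^2+\frac{16\beta}\alpha\delta^2+\frac{16}\alpha\int\zeta\,d\mo .
\end{equation}

Step 2. Fix a location $x$ and a radius $r$. For $|x'-x|\le r$, Assumption \ref{ass:def} makes $B_\psi(x',x)$ an average of $n$ i.i.d.\ centered variables. Each is bounded by $\beta r^2/2$ in absolute value and is $\beta r$-Lipschitz in $x'$. The ball has an $\alpha r/(64\beta)$-net with at most $(129\beta/\alpha)^d$ points. Hoeffding's inequality at level $\alpha r^2/64$ gives
\[
\mathbb P\Big\{\sup_{|x'-x|\le r}B_\psi(x',x)>\frac{\alpha r^2}{32}\Big\}\le q:=\Big(\frac{129\beta}\alpha\Big)^d\exp\Big(-\frac{\alpha^2n}{2048\beta^2}\Big).
\]
The shell $r/2<|x'-x|\le r$ makes a positive contribution to $\zeta(x)$ only on this event, and then at most $\beta r^2/2$. Summing over $r=2,1,1/2,\dots$ gives $\E\zeta(x)\le8\beta q/3$. Now take expectations in \eqref{eq:W}.
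\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:up}]
Let $T=\E\nabla\phi$ in $L^2(\mo)$. Since $\mo$ is a barycenter,
\[
\sigma^2\le\E W_2^2(T_\#\mo,\nu)\le\E\|\nabla\phi-T\|^2_{L^2(\mo)}=\sigma^2-\|T-\id\|^2_{L^2(\mo)}.
\]
Hence the $U_i$ are centered, and $\E\|\bar U\|_{L^2(\mo)}^2=\sigma^2/n$. The risk bound follows from Theorem \ref{thm:oracle} with $\mu=\mo$, $\eta=0$ and $\mu_i$ as in the previous proof.

Let $\mu'$ be any barycenter and take $m=\infty$. By the law of large numbers, $F_n(\mu')$ and $F_n(\mo)$ tend to $\sigma^2$. Also $0\le F_n(\mo)^{1/2}-(\min F_n)^{1/2}\le W_2(\hat\mu_{n\infty},\mo)\to0$ in probability. Thus Theorem \ref{thm:oracle} applies to $\hat\mu=\mu'$ with $\eta\to0$ in probability, and $\mu'=\mo$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Steps 1 and 2 construct a measure whose regular maps average to the identity but which is not a barycenter. Step 3 turns this into a tie, and Step 4 shows that sampling breaks the tie.

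Step 1. Choose $\alpha_1\in(\alpha,1)$ and $\beta_1\in(\beta^*(\alpha_1),\beta)$. Let $t>0$ and $\kappa_1<0$ be given by \eqref{eq:kappa} for $(\alpha_1,\beta_1)$. Put
\[
g=1-\alpha_1,\qquad u=t/2,\qquad K=u+g,\qquad w_0^2=(1+t)K-u^2-g^2>0 .
\]
Let $e_1,\dots,e_k,e_*,e_0$ be an orthonormal basis of $\R^{k+2}$. The integers $L$ and $k$ will be chosen large, in that order. Let $Z$ consist of the $kL+1$ points
\[
z_{i,l}=\cos\Big(\frac{\pi l}{2L}\Big)e_i+\sin\Big(\frac{\pi l}{2L}\Big)e_*,\qquad1\le i\le k,\ 0\le l\le L .
\]
They lie on $k$ arcs with common endpoint $e_*$, and distinct points are at least $1/L$ apart.

For each $i$, prescribe the value $1/2$ and the gradient $z$ at every $z=z_{j,l}$ with $j\ne i$. At $e_i$, prescribe the value $1/2+u-K/2$ and the gradient $(\alpha_1+u)e_i+w_0e_0$. We check Lemma \ref{lem:int} for $(\alpha_1,\beta_1)$. Pairs not involving $e_i$ carry the data of $|x|^2/2$ and so satisfy it. For the pair $e_i,z$, in either order, the left side equals $\alpha_1+K/2$. The right side equals
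\[
\alpha_1+\frac{|ue_i+w_0e_0-gz|^2}{2(1+t)}=\alpha_1+\frac K2 .
\]
Hence there is an interpolant $\tilde\phi_i\in\F(\alpha_1,\beta_1)$.

At each $z\in Z$, at most one of the vectors $\nabla\tilde\phi_i(z)-z$ is nonzero, and its norm is at most $\beta|z-e_*|\le2\beta$. Their average $a_z$ thus satisfies $|a_z|\le2\beta/k$. Multiply $\ip{a_z}{x-z}$ by a smooth radial cutoff that equals one near $z$ and vanishes beyond distance $1/(3L)$. Summing over $z$ gives a function $h$ with $h(z)=0$ and $\nabla h(z)=a_z$ on $Z$, and with $\|\nabla^2h\|=O(\beta L/k)$ in operator norm. For $k$ large given $L$, the functions $\phi_i=\tilde\phi_i-h$ lie in $\F(\alpha,\beta)$ and satisfy $k^{-1}\sum_i\nabla\phi_i=\id$ on $Z$.

Step 2. Let $\mo$ be uniform on $Z$, let $\nu_i=(\nabla\phi_i)_\#\mo$, and let $X\sim\mo$. For the diagonal coupling $z_i=X$, the quantity $\Lambda$ in \eqref{eq:Lam} is zero, and $C=k^{-1}\sum_iW_2^2(\mo,\nu_i)$.

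Let $\pi_i$ be the cycle $e_*\mapsto z_{i,0}\mapsto z_{i,1}\mapsto\dots\mapsto z_{i,L}=e_*$, fixing the rest of $Z$. Consider the coupling $z_i=\pi_i(X)$. Then $|Z|\Lambda$ is the sum, over the values of $X$, of the conditional versions of \eqref{eq:Lam}. If $X=z_{j,l}$ with $l<L$, only $z_j$ differs from $X$, by at most $\pi/(2L)$. These $kL$ values contribute at most
\[
kL\cdot\beta\cdot\frac2k\Big(\frac\pi{2L}\Big)^2\le\frac{5\beta}L .
\]
If $X=e_*$, then $z_i=e_i$ for all $i$. As $k\to\infty$, this contribution tends to
\[
2\alpha_1+K-1-w_0^2=\alpha_1^2+u^2-t(u+g)=\kappa_1 .
\]
So $\Lambda<0$ when $L>10\beta/|\kappa_1|$ and $k$ is large. By \eqref{eq:Lam2} and Lemma \ref{lem:mm}, $\mo$ is not a barycenter of $\nu_1,\dots,\nu_k$.

Step 3. Let $P_p$ give weight $p$ to $\nu_0=\mo$ and weight $(1-p)/k$ to each of $\nu_1,\dots,\nu_k$. For $p$ close to $1$, the function $\phi_0=p^{-1}\{|\cdot|^2/2-(1-p)k^{-1}\sum_{i\ge1}\phi_i\}$ lies in $\F(\alpha,\beta)$ and has gradient $\id$ on $Z$. Lemma \ref{lem:gap} then shows that $\mo$ is a barycenter of $P_p$. The set of $p$ with this property is closed and excludes $0$, so it has a least element $p_0\in(0,1)$. For $p>p_0$, the criterion of $P_p$ is a convex combination of that of $P_{p_0}$ and $W_2^2(\cdot,\mo)$, and $\mo$ is its unique minimizer. With the potential $|\cdot|^2/2$ for $\nu_0$, Assumption \ref{ass:reg} holds for all $p\ge p_0$.

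The couplings of $\nu_0,\dots,\nu_k$ form a polytope, on which $C$ is linear and depends continuously on $p$. For $0<p<p_0$ the diagonal coupling is not optimal. Hence one nondiagonal vertex is optimal along a sequence $p\uparrow p_0$, and therefore at $p_0$. The law $\mu'$ of its $\bar y$ is a barycenter of $P_{p_0}$. If $\mu'=\mo$, then each $(\bar y,y_i)$ would be the unique optimal coupling of Lemma \ref{lem:gap}, and the vertex would be diagonal. So $\mu'\ne\mo$, which proves (i).

Step 4. Sample from $P_{p_0}$. Let $\lambda$ be its weight vector, $\hat\lambda$ the vector of empirical frequencies and $N_n=\sqrt n(\hat\lambda-\lambda)$. Let $M$ be the diameter of the convex hull of all the supports, and put $\xi_i(\mu)=W_2^2(\mu,\nu_i)-W_2^2(\mo,\nu_i)$. Every empirical barycenter $\hat\mu$ is supported in this hull. It satisfies $\ip{\hat\lambda}{\xi(\hat\mu)}\le\ip{\hat\lambda}{\xi(\mu')}$, while $\ip\lambda{\xi(\hat\mu)}\ge0=\ip\lambda{\xi(\mu')}$. Therefore
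\[
-2M\|N_n\|_1W_2(\hat\mu,\mo)\le\ip{N_n}{\xi(\hat\mu)}\le\ip{N_n}{\xi(\mu')} .
\]
The right side has a nondegenerate centered normal limit, because $\xi_0(\mu')>0$. The sequence $\|N_n\|_1$ is tight. So there is $c>0$ such that, for all large $n$, with probability at least $c$ every empirical barycenter is at distance at least $c$ from $\mo$. Replacing $p_0$ by $p_0+n^{-2}$ makes the barycenter unique and changes the law of the sample by at most $1/n$ in total variation. Since $0<\sigma^2\le M^2$, this proves (ii).
\end{proof}

\begin{proof}[Proof of Remark \ref{rem:cube}]
Let $\mu_\pm$ be uniform on $\{z\in\{-1,1\}^k:\prod_lz_l=\pm1\}$. Put $\lambda=k/(k-1)$ and $q_i(x)=\lambda\sum_{l\ne i}x_l^2/2$. The map $\nabla q_i$ sends $\mu_+$ and $\mu_-$ to the same measure $\nu_i$, and $k^{-1}\sum_i\nabla q_i=\id$. By Lemma \ref{lem:gap} with $\alpha=0$, both are barycenters of $\nu_1,\dots,\nu_k$. For two points of the same support with difference $h$, the condition of Lemma \ref{lem:int} on the data of $q_i$ reads
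\[
(\lambda-\alpha)(\beta-\lambda)\sum_{l\ne i}h_l^2\ge\alpha\beta h_i^2 .
\]
The points differ in at least two coordinates, so $\sum_{l\ne i}h_l^2\ge h_i^2$. Since $(1-\alpha)(\beta-1)>\alpha\beta$, the condition holds for large $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:defup}]
Take $c_3=4096(\beta/\alpha)^2\log(129\beta/\alpha)$. The exponential in Theorem \ref{thm:oracle2} is then at most $4096\beta^2/(\alpha^2n)$, and $\sigma^2\le4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:deflow}]
For the last claim, let $\nu=\delta_{\xi e_1}$, where $e_1$ is the first coordinate vector and $\xi$ is Bernoulli with mean $p$. Both assumptions hold with $\mo=\delta_{pe_1}$ and $\phi(x)=|x|^2/2+(\xi-p)x_1$. The first coordinate of the mean of $\tilde\mu$ estimates $p$ with error at most $W_2(\tilde\mu,\mo)$. The minimax squared error for a binomial proportion is $\{2(1+\sqrt n)\}^{-2}\ge1/(16n)$.

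We prove the main claim in five steps. Fix $k\ge3$ with $\lambda:=k/(k-1)<\beta$, and put $\gamma=1-1/(2k)$ and $\eta=1/12$. Below, ``bounded'' means bounded by a constant depending only on $k$. Hessians are taken almost everywhere and measured in operator norm. Smooth radial cutoffs with given radii have first and second derivatives bounded independently of the dimension. The same holds for sums of such cutoffs with disjoint supports.

Step 1. We encode a secret. Let $b=n+1$ and $d_0=12b$. There are unit vectors $u_\omega\in\R^{d_0}$, indexed by $\omega\in\mathbb F_2^b$, with pairwise inner products at most $1/2$. Indeed, independent normalized random sign vectors fail with probability at most $4^be^{-d_0/8}<1$. These vectors are at least $1$ apart.

We work in dimension $2kd_0\le48kn$. Write $x=(x^1,\dots,x^{2k})$ with blocks $x^l\in\R^{d_0}$, and group the blocks into pairs $x_{(I)}=(x^{2I-1},x^{2I})$. Let $\cL$ be the set of all points $v=(u_{\omega_1},\dots,u_{\omega_{2k}})$. For a secret $s\in\mathbb F_2^b$, put
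\[
e(v)=s+\omega_1+\dots+\omega_{2k},\qquad\cL_s=\{v\in\cL:e(v)=0\}.
\]

Step 2. We prescribe values and gradients on $\cL$. A subject is indexed by $\theta=(I,a,c)$, uniform on $\{1,\dots,k\}\times\mathbb F_2^b\times\mathbb F_2$.
\begin{itemize}
\item For $v\in\cL_s$, call block $2I$ \emph{hidden} if $a\cdot\omega_{2I-1}=c$, and block $2I-1$ hidden otherwise. Let $f_v=0$, and let $p_v$ be $v$ with its hidden block replaced by zero.
\item For $v\notin\cL_s$, let $p_v=\gamma v$. Let $f_v=-3\eta$ if $a\cdot\omega_{2I-1}\ne c$ and $a\cdot e(v)=1$, and let $f_v=\eta$ otherwise.
\end{itemize}
In the first case, each block is hidden with probability $1/(2k)$. In the second, $f_v=-3\eta$ with probability $1/4$. Hence
\begin{equation}\label{eq:mean}
\E_\theta f_v=0,\qquad\E_\theta p_v=\gamma v\qquad\text{for all }v\in\cL .
\end{equation}

We claim that $f_{v'}-f_v-\ip{p_v}{v'-v}\ge\eta$ for $v'\ne v$. If $v\notin\cL_s$, the left side is at least $-4\eta+\gamma/2\ge\eta$. If $v\in\cL_s$ and $v'$ differs from $v$ in a block that is not hidden, it is at least $-3\eta+1/2\ge\eta$. In the remaining case, $v'$ differs from $v\in\cL_s$ only in the hidden block. Then $v'\notin\cL_s$ and the left side equals $f_{v'}$. If block $2I$ is hidden, then $a\cdot\omega'_{2I-1}=c$. If block $2I-1$ is hidden, then $e(v')=\omega'_{2I-1}+\omega_{2I-1}$ and $a\cdot\omega_{2I-1}\ne c$, so $a\cdot\omega'_{2I-1}\ne c$ forces $a\cdot e(v')=0$. Either way $f_{v'}=\eta$, which proves the claim.

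Lemma \ref{lem:loc} with $M=\sqrt{2k}$ gives interpolants $g_\theta$, with $\tau$ and $\rho<1/8$ depending only on $k$. Using cutoffs, choose $h:\R^{d_0}\to\R$ with bounded Hessian such that
\[
h(y)=\gamma\ip{u_\omega}{y-u_\omega}+\tfrac\tau2|y-u_\omega|^2\qquad\text{whenever }|y-u_\omega|\le\rho .
\]
The function $r(x)=\E_\theta g_\theta(x)-\sum_lh(x^l)$ has bounded Hessian. By \eqref{eq:mean}, it vanishes within distance $\rho$ of $\cL$.

Step 3. We prepare to cancel $r$ without losing convexity. Let $\rho_0=\rho/(6\sqrt k)$ and $\cL'=\{(u_\omega,u_{\omega'})\}\subset\R^{2d_0}$. For $\varrho\in\{\rho_0,3\rho_0\}$, let $\chi_\varrho$ be a cutoff with values in $[0,1]$ that equals one within distance $\varrho$ of $\cL'$ and zero beyond distance $2\varrho$. Define
\[
N_I=\{x:\ |x_{(I)}|\le2,\ \operatorname{dist}(x_{(J)},\cL')\le2\rho_0\text{ for all }J\ne I\}.
\]
Let $H$ be smooth and convex, with $H=0$ on $(-\infty,3]$ and $H'=1$ on $[4,\infty)$. For $I\ne J$, put
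\[
A_{IJ}(x)=H\big(|x_{(I)}|^2+4-4\chi_{\rho_0}(x_{(J)})\big),\qquad
\Theta_I=\sum_{J\ne I}A_{IJ}-\frac1{k-2}\sum_{\substack{J\ne J'\\ J,J'\ne I}}A_{JJ'} .
\]
Then $\sum_I\Theta_I=0$, and each $\Theta_I$ vanishes within distance $\rho_0$ of $\cL$. The Hessian of $A_{IJ}$ is bounded, because the term involving $H''$ vanishes unless $|x_{(I)}|\le2$. Write $\nabla_I^2$ for the Hessian in $x_{(I)}$. The second sum in $\Theta_I$ does not involve $x_{(I)}$, and outside $N_I$ the argument of $H$ in some $A_{IJ}$ is at least $4$. Hence
\begin{equation}\label{eq:Theta}
\nabla_I^2\Theta_I\succeq0\ \text{ everywhere},\qquad\nabla_I^2\Theta_I\succeq2\,\mathrm{Id}\ \text{ outside }N_I .
\end{equation}

Let $\chi$ be a radial cutoff equal to one on the ball of radius $3$ and zero outside the ball of radius $4$. Put
\[
\Upsilon(x)=\chi(x_{(1)})\prod_{J\ge2}\chi_{3\rho_0}(x_{(J)}),\qquad r_1=(1-\Upsilon)r,\qquad r_2=\Upsilon r,\qquad r_I=0\ \ (I\ge3).
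\]
These functions sum to $r$. They have bounded Hessians, since $r$ and $\nabla r$ are bounded on the support of $\Upsilon$. Moreover, $r_I$ vanishes near $N_I$. For $I=1$ this holds because $\Upsilon=1$ there. For $I=2$, if $x$ is near $N_2$ and $\Upsilon(x)\ne0$, then every pair of $x$ is within $6\rho_0$ of $\cL'$. So $x$ is within $\rho$ of $\cL$, and $r(x)=0$.

Step 4. We define the potentials by
\[
G_\theta=g_\theta-\lambda\sum_{l\notin\{2I-1,2I\}}h(x^l)-kr_I+K\Theta_I,\qquad
\phi_\theta=\frac\lambda2\sum_{J\ne I}|x_{(J)}|^2+\varepsilon G_\theta .
\]
A block lies outside pair $I$ with probability $1/\lambda$. Thus $\E_\theta G_\theta=r-\sum_Ir_I=0$, and $\E_\theta\phi_\theta=|x|^2/2$ on the whole space.

By \eqref{eq:Theta} and the vanishing of $r_I$ near $N_I$, a sufficiently large $K=K(k)$ gives $\nabla_I^2G_\theta\succeq\tau\,\mathrm{Id}$. Let $C=C(k)$ bound $\|\nabla^2G_\theta\|$. Split a vector $\xi$ into its part $\xi'$ in pair $I$ and its remaining part $\xi''$. Then
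\begin{align*}
\xi^\top\nabla^2\phi_\theta\,\xi&\ge(\lambda-\varepsilon C)|\xi''|^2-2\varepsilon C|\xi'||\xi''|+\varepsilon\tau|\xi'|^2\\
&\ge(\lambda-\varepsilon C-2\varepsilon C^2/\tau)|\xi''|^2+\tfrac12\varepsilon\tau|\xi'|^2,
\end{align*}
and $\|\nabla^2\phi_\theta\|\le\lambda+\varepsilon C$. For a small $\varepsilon>0$ depending only on $\beta$, it follows that $\phi_\theta\in\F(\alpha_0,\beta)$ with $\alpha_0=\varepsilon\tau/2$.

Step 5. Let $\mu_s$ be the law of $v+\xi$, where $v$ is uniform on $\cL_s$ and $\xi$ is independent and uniform on the ball of radius $\rho_0$. Put $\nu_{\theta,s}=(\nabla\phi_\theta)_\#\mu_s$. All these measures have densities, and $\mu_s$ is the unique barycenter by Lemma \ref{lem:gap}. Block $l$ of $\nabla\phi_\theta(v+\xi)$ equals
\[
\begin{cases}
(\lambda+\varepsilon-\varepsilon\lambda\gamma)u_{\omega_l}+(\lambda+\varepsilon\tau-\varepsilon\lambda\tau)\xi^l,& l\text{ outside pair }I,\\
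\varepsilon u_{\omega_l}+\varepsilon\tau\xi^l,& l\text{ in pair }I\text{ and not hidden},\\
\varepsilon\tau\xi^l,& l\text{ hidden}.
\end{cases}
\]
It is therefore determined by $I$, $\xi$ and the word $(\omega_1,\dots,\omega_{2k})$ with its hidden label erased. Erasure is injective on $\cL_s$, so the erased word is uniform on its range. That range consists of the words erased at $2I$ with $a\cdot\omega_{2I-1}=c$, and the words erased at $2I-1$ with $a\cdot\sum_{l\ne2I-1}\omega_l\ne c+a\cdot s$. Hence $\nu_{\theta,s}$ depends on $s$ only through the bit $a\cdot s$.

Draw $s$ uniformly. Condition on $\theta_1,\dots,\theta_n$ and on any independent randomness used to sample from the $\nu_i$ or to run the estimator. The estimator is then a function of $n$ bits, so it takes at most $2^n$ values as $s$ varies. The supports of different $\mu_s$ are more than $1/2$ apart, so each value is within $W_2$-distance $1/4$ of at most one $\mu_s$. There are $2^{n+1}$ secrets. The error therefore exceeds $1/4$ with probability at least $1/2$, and the average risk is at least $1/32$.

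Finally, take $c_5=1/(48k)$, so that $2kd_0\le d$. In any remaining coordinates, use the uniform distribution on the unit ball and the identity map. All supports have bounded radius. The rescaling $\phi\mapsto\ell^2\phi(\cdot/\ell)$ preserves $\F(\alpha_0,\beta)$ and unbiasedness, and for a constant $\ell$ depending only on $\beta$ it moves the supports into the unit ball. The claim follows with $c_6=\ell^2/32$.
\end{proof}

\section{Proofs of Lemmas}\label{sec:pflem}

\begin{proof}[Proof of Lemma \ref{lem:mm}]
Glue optimal couplings $(x,y_i)$ along $x\sim\mu$. The identity $\sum_i\lambda_i|x-y_i|^2=|x-\bar y|^2+\sum_i\lambda_i|y_i-\bar y|^2$ gives the first claim, and hence $\inf F\ge\inf C$. Conversely, the value of $F$ at the law of $\bar y$ is at most $C(\pi)$, with equality exactly when all pairs $(\bar y,y_i)$ are optimal. The infimum of $C$ is attained by tightness and lower semicontinuity.
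\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:gap}]
By gluing, every coupling of $\mu$ and $\nu$ has the form $(x,y)$ with $y=\nabla\phi(z)$ and $z\sim\mu_0$. With $q=2\phi-|\cdot|^2$, we have
\[
|x-y|^2=|z-y|^2+2B_\phi(x,z)-q(x)+q(z),\qquad\alpha|x-z|^2\le2B_\phi(x,z)\le\beta|x-z|^2 .
\]
Only the expectation of $B_\phi(x,z)$ depends on the coupling. The case $\mu=\mu_0$ gives the optimality of $\nabla\phi$, and its uniqueness when $\alpha>0$. Minimizing over couplings for general $\mu$ gives the two inequalities. If $\E\nabla\phi=\id$, then $\E\int q\,d(\mu-\mu_0)=0$, which gives the last claim.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:loc}]
The affine function $\ell_v(x)=f_v+\ip{p_v}{x-v}+\frac\tau2(|x-v|^2-|x|^2)$ has slope $q_v=p_v-\tau v$, with $|q_v|\le2M$. Define
\[
S(y)=\max_{v\in\cL}\Big\{\ell_v(y)+\frac\tau2|q_v|^2\Big\},\qquad
g(x)=\frac\tau2|x|^2+\min_y\Big\{S(y)+\frac{|x-y|^2}{2\tau}\Big\}.
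\]
The minimum is a Moreau envelope, which is convex with a $1/\tau$-Lipschitz gradient. Hence $g\in\F(\tau,\tau+1/\tau)$. For $|y-v|\le2\rho$, the term of $S$ indexed by $v$ exceeds every other term by at least $\eta-4\tau M^2-8M\rho>0$. If $|x-v|\le\rho$, then $y=x-\tau q_v$ satisfies $|y-v|\le2\rho$. So $q_v\in\partial S(y)$, and $y$ attains the minimum. The minimal value is $\ell_v(x)$, as required.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem[Agueh and Carlier(2011)]{AC} Agueh, M. and Carlier, G. (2011). Barycenters in the Wasserstein space. \emph{SIAM J. Math. Anal.} 43, 904--924.
\bibitem[Ahidar-Coutrix et~al.(2020)]{ALP} Ahidar-Coutrix, A., Le Gouic, T. and Paris, Q. (2020). Convergence rates for empirical barycenters in metric spaces: curvature, convexity and extendable geodesics. \emph{Probab. Theory Related Fields} 177.
\bibitem[Altschuler et~al.(2021)]{ACGS} Altschuler, J., Chewi, S., Gerber, P. and Stromme, A. (2021). Averaging on the Bures--Wasserstein manifold: dimension-free convergence of gradient descent. \emph{Advances in Neural Information Processing Systems} 34.
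\bibitem[\'Alvarez-Esteban et~al.(2016)]{ABCM} \'Alvarez-Esteban, P., del Barrio, E., Cuesta-Albertos, J. and Matr\'an, C. (2016). A fixed-point approach to barycenters in Wasserstein space. \emph{J. Math. Anal. Appl.} 441, 744--762.
\bibitem[Bigot et~al.(2018)]{BGKL} Bigot, J., Gouet, R., Klein, T. and L\'opez, A. (2018). Upper and lower risk bounds for estimating the Wasserstein barycenter of random measures on the real line. \emph{Electron. J. Stat.} 12.
\bibitem[Boissard et~al.(2015)]{BLL} Boissard, E., Le Gouic, T. and Loubes, J.-M. (2015). Distribution's template estimate with Wasserstein metrics. \emph{Bernoulli} 21.
\bibitem[Boukhateb et~al.(2026)]{BBS} Boukhateb, Y., Brunel, V.-E. and Stromme, A. (2026). Geometry and barycenters in large CAT($\kappa$) spaces. arXiv:2610.17909.
\bibitem[Carlier et~al.(2024)]{CDM} Carlier, G., Delalande, A. and M\'erigot, Q. (2024). Quantitative stability of barycenters in the Wasserstein space. \emph{Probab. Theory Related Fields} 188. arXiv:2209.10217.
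\bibitem[Chewi et~al.(2020)]{CMRS} Chewi, S., Maunu, T., Rigollet, P. and Stromme, A. (2020). Gradient descent algorithms for Bures--Wasserstein barycenters. \emph{Conference on Learning Theory}.
\bibitem[Drori and Teboulle(2014)]{DT} Drori, Y. and Teboulle, M. (2014). Performance of first-order methods for smooth convex minimization: a novel approach. \emph{Math. Program.} 145.
\bibitem[Feldman(2016)]{Fel} Feldman, V. (2016). Generalization of ERM in stochastic convex optimization: the dimension strikes back. \emph{Advances in Neural Information Processing Systems} 29.
\bibitem[Kroshnin et~al.(2021)]{KSS} Kroshnin, A., Spokoiny, V. and Suvorikova, A. (2021). Statistical inference for Bures--Wasserstein barycenters. \emph{Ann. Appl. Probab.} 31.
\bibitem[Le~Gouic and Loubes(2017)]{LL} Le Gouic, T. and Loubes, J.-M. (2017). Existence and consistency of Wasserstein barycenters. \emph{Probab. Theory Related Fields} 168.
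\bibitem[Le~Gouic et~al.(2023)]{LPRS} Le Gouic, T., Paris, Q., Rigollet, P. and Stromme, A. (2023). Fast convergence of empirical barycenters in Alexandrov spaces and the Wasserstein space. \emph{J. Eur. Math. Soc.} 25. arXiv:1908.00828.
\bibitem[Li et~al.(2026)]{LZC} Li, P., Zhu, C. and Chen, X. (2026). Smoothed estimation of Wasserstein barycenters. arXiv:2605.03300.
\bibitem[Manole et~al.(2024)]{MBNW} Manole, T., Balakrishnan, S., Niles-Weed, J. and Wasserman, L. (2024). Plugin estimation of smooth optimal transport maps. \emph{Ann. Statist.} 52.
\bibitem[Taylor et~al.(2017)]{THG} Taylor, A., Hendrickx, J. and Glineur, F. (2017). Smooth strongly convex interpolation and exact worst-case performance of first-order methods. \emph{Math. Program.} 161, 307--345.
\bibitem[Yan et~al.(2023)]{YYZ} Yan, S., Yao, F. and Zhou, H. (2023). Deep regression for repeated measurements. arXiv:2302.13908.
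\bibitem[Zemel and Panaretos(2019)]{ZP} Zemel, Y. and Panaretos, V. (2019). Fr\'echet means and Procrustes analysis in Wasserstein space. \emph{Bernoulli} 25.
\end{thebibliography}

\end{document}
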